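# Gravity-Mediated Dark Matter Annihilation without a Resonance Condition in the Randall-Sundrum Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Dark matter that shares the infrared brane of the Randall-Sundrum model with the Standard Model, and interacts only through gravity, has so far required a mass tuned close to half that of a Kaluza-Klein (KK) graviton or the radion. We show that this condition disappears once the KK spacing is below the freeze-out temperature. Summing the full tower with its widths, we obtain the mean annihilation rate in closed form and bound the remaining dependence on the resonance positions. For vector dark matter of mass $m$ we find $\langle\sigma v\rangle=\frac{10}{9}m/(M^3+0.375\,m^3)$, where $M$ is the warped five-dimensional Planck mass. If the stabilizing field deforms the geometry near the brane, minimally coupled scalar dark matter annihilates in the $s$-wave at a comparable rate. The KK tower also dominates the energy density at freeze-out, and we include this effect. We give vector and scalar thermal relics with masses of 5–20 TeV and examine their detection prospects.

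## 1 Introduction

Gravity is the one interaction that dark matter (DM) is known to have. In the Randall-Sundrum (RS) model [1] it becomes strong near the TeV scale, so KK gravitons can mediate thermal freeze-out [2]. Rueter, Rizzo and Hewett [3] studied this possibility for DM of spin 0, 1/2 and 1. In their benchmarks the observed abundance required spin 1 and a mass close to $m_n/2$, with $m_n$ a KK graviton mass.

Later work has kept the resonance condition. Annihilation into graviton pairs appeared to avoid it [4], but the large rates came from high-energy growth that cancels in the full theory [5,6]. The most complete analysis, by Chivukula *et al.* [6], finds scalar DM essentially excluded. It finds vector and fermion DM viable only on resonance, at masses of 1.1–5.5 TeV and with a coupling scale $\Lambda_\pi$ of tens of TeV. The radion portal also works only on resonance [7]. Other solutions place the DM on a separate brane [8].

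Here we keep all matter on one brane and take the KK spacing $\Delta$ to be smaller than the freeze-out temperature $T_f$. This small-curvature regime was developed for colliders in Refs. [9,10]. The idea of summing many resonances in DM annihilation is not ours. Folgado, Donini and Rius [11] summed the graviton and dilaton towers of the clockwork geometry numerically, added pair production, and compared the result with a fixed thermal cross section (see also [12]). Clarke *et al.* [13] averaged narrow KK resonances in flat extra dimensions. Averaging over resonances by analyticity goes back to the nuclear optical model [14]. We add the following.

(*i*) We obtain the mean annihilation rate in the RS model for any ratio of width to spacing, and give two-sided bounds on the deviation of the relic density from its smooth value. These bounds hold for every position of the threshold, which removes the resonance condition of Refs. [3,6,7].

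(*ii*) We solve the scalar sector of a backreacted RS background and find an $s$-wave rate for scalar DM. This removes the restriction to spin 1 without any non-minimal coupling.

(*iii*) We show that a tower dense enough to smooth the rate also changes the expansion history. For our benchmarks this lowers the required cross section by a factor of 1.3–2.

(*iv*) We find that in undeformed AdS only spin 1 works in this regime, with $M\lesssim40$ TeV.

Section 2 presents the framework and benchmarks. Section 3 treats the relic abundance and indirect and direct detection, and Section 4 concludes. The Appendix contains the widths and the remaining derivations.

## 2 Randall-Sundrum Model Framework

We write the metric on $S^1/Z_2$ as

$$ds^2=a^2(z)\,(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2),\qquad z_b\le z\le z_b+L. \tag{1}$$

The infrared (IR) brane is at $z_b$, where $a=1$. The reduced five-dimensional Planck mass in these units is $M$, and $\overline M_{Pl}^2=2M^3\int a^3dz$ fixes the position of the ultraviolet (UV) brane.

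The Standard Model (SM) and a $Z_2$-odd DM particle live on the IR brane and couple minimally. As in the Brane models of Ref. [3], brane curvature terms are absent and non-gravitational portals are negligible. A bulk scalar with stiff brane potentials stabilizes the radius. A suitable bulk potential supports any warp factor with $B\equiv(a'/a)^2-(a'/a)'>0$ [15].

In terms of the proper distance, $d\rho=a\,dz$, with the IR brane at $\rho=d$, we consider two backgrounds:

$$\text{I:}\quad a=e^{\kappa(\rho-d)},\qquad\qquad \text{II:}\quad a=(\rho/d)^{2/5}e^{\kappa(\rho-d)},\quad\kappa d\ll1. \tag{2}$$

Background I is the RS model of Ref. [3]. It has $L=1/\kappa$, $\Lambda_\pi^2=M^3/\kappa$ and $m_n=x_n\kappa$ with $J_1(x_n)=0$. A small backreaction gives the radion a mass $m_r\lesssim\kappa$.

Background II is the $\nu^2=5/2$ member of the family of Cabrer, von Gersdorff and Quirós [16]. It is asymptotically AdS in the UV, while near the IR brane

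$$a=(\mu z)^{2/3},\qquad \mu\equiv\frac1{z_b}=\frac{3}{5d}.$$

Its length is $L\simeq\Gamma(3/5)\,d^{2/5}\kappa^{-3/5}$. The stabilizing field is linear in $\ln\rho$, so a small $\kappa d$ needs no tuning.

We use the mode equations of Ref. [6] (its Eqs. (8), (9), (14) and (16)), rewritten in conformal coordinates:

$$\begin{aligned}(a^3\psi_n')'&=-m_n^2a^3\psi_n, & 2\int a^3\psi_n^2\,dz&=1,\\ \Big(\frac{u_i'}{aB}\Big)'-\frac{2u_i}{a}&=-\frac{m_i^2u_i}{aB}, & m_i^2\int\frac{u_i^2}{aB}\,dz&=1.\end{aligned} \tag{3}$$

Both have Neumann boundary conditions. The tensor modes couple to $T^{\mu\nu}$ with strength $\psi_n(z_b)/M^{3/2}$, and the scalar modes couple to its trace with strength $u_i(z_b)/\sqrt{6M^3}$. The exchange amplitude between conserved sources is $S_2\,(T_1^{\mu\nu}T_{2\mu\nu}-\frac13T_1T_2)+S_0\,T_1T_2$, where

$$S_2=\frac1{M^3}\sum_n\frac{\psi_n^2(z_b)}{m_n^2-s},\qquad S_0=\frac1{6M^3}\sum_i\frac{u_i^2(z_b)}{m_i^2-s}. \tag{4}$$

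These sums are boundary values of Sturm-Liouville Green's functions. Let $\psi$ and $u$ solve Eq. (3) at mass squared $s$ and obey the UV boundary condition. Then, at $z_b$,

$$S_2=-\frac{\psi}{2M^3\psi'},\qquad S_0=\frac{\mathcal G(s)-\mathcal G(0)}{6M^3s},\qquad \mathcal G=-\frac{Bu}{u'}. \tag{5}$$

For $\sqrt s\,L\gg1$ these solutions are standing waves. Write $\psi=\mathrm{Re}\,\psi_+$, where $\psi_+$ travels away from the brane, and let $-\theta$ be the phase of $\psi_+'(z_b)$. Let $S^\infty$ denote Eq. (5) evaluated on $\psi_+$, which is the propagator of an infinite bulk. Substituting in Eq. (5), and treating $u$ in the same way, gives

$$S_J=\frac{\mathrm{Re}\,(S_J^\infty e^{-i\theta_J})}{\cos\theta_J}=\mathrm{Re}\,S_J^\infty+\mathrm{Im}\,S_J^\infty\,\tan\theta_J. \tag{6}$$

Here $\theta_J=\sqrt s\,L$ plus a slowly varying phase, so the poles have spacing $\Delta=\pi/L$.

In background I, $S_2=J_2(\sqrt s/\kappa)/[2M^3\sqrt s\,J_1(\sqrt s/\kappa)]$. Up to corrections of order $\kappa/\sqrt s$, this has $\theta_2=\sqrt s/\kappa-3\pi/4$ and

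$$S_2^\infty=\frac{i}{2M^3\sqrt s}. \tag{7}$$

In background II, with $\xi=\sqrt s/\mu$, Appendix B gives

$$S_2^\infty=\frac{1}{2M^3\mu\,(1-i\xi)},\qquad S_0^\infty=\frac{1}{3M^3\mu\,(5-3\xi^2-5i\xi)}. \tag{8}$$

The radion's coupling is now shared among the whole scalar tower, with an envelope broader than its central mass. Appendix B also shows that every scalar mode has $m_i>\Delta$, so this background is stable.

Table 1 defines five benchmarks, all with $\Delta=30$ GeV. In background I this means $m_1=37$ GeV, and we take $m_r=5$ GeV. The values of $M$ follow from the relic density in Section 3.1.

| | V1 | V2 | V3 | S1 | S2 |
|---|---|---|---|---|---|
| Background | I | I | I | II | II |
| DM spin | 1 | 1 | 1 | 0 | 0 |
| $m$ (TeV) | 5 | 10 | 20 | 10 | 15 |
| $\mu$ (TeV) | – | – | – | 10 | 20 |
| $M$ (TeV) | 16.0 | 21.3 | 28.1 | 15.4 | 20.6 |
| $\Lambda_\pi$ (TeV) | 660 | 1000 | 1500 | – | – |

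*Table 1: The benchmark models.*

The gravitons are light but very weakly coupled. In background I each is produced at least 20 times more rarely than at $\Lambda_\pi=135$ TeV, the value used in Ref. [3] for a 750 GeV state. Inclusive rates depend on the coupling density $1/(\pi M^3)$ per unit mass [9]. The clockwork model has the same density well above its mass gap, and LHC searches there reach $M\simeq8$–$11$ TeV [17]. In background II the density is further reduced by $s/(s+\mu^2)$, which is below 0.09 for $\sqrt s<3$ TeV. The benchmarks thus lie well beyond these sensitivities, although we have not recast the searches.

## 3 Analysis

### 3.1 Thermal Relic Abundance Calculation

**The annihilation rate.** A spin-$J$ state of mass $\sqrt s$ and coupling $1/\Lambda$ has partial widths $\gamma_as^{3/2}/\Lambda^2$, listed in Appendix A. We write $\gamma=\sum_a\gamma_a$. All modes of a given spin couple to the same brane operator, so the absorptive self-energy insertions form a geometric series:

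$$D=\frac{S_J}{1-i\gamma s^2S_J}. \tag{9}$$

Near a pole this is the Breit-Wigner propagator. The partial-wave amplitude is $s^2\sqrt{\gamma_{\rm DM}\gamma_{\rm SM}}\,D$, and the cross section is $16\pi w(2J+1)/(s\beta^2)$ times its modulus squared. Here $\beta=\sqrt{1-4m^2/s}$, and the spin and symmetry factor is $w=2,\frac14,\frac29$ for a real scalar, Dirac fermion and real vector. Using $\mathrm{Im}\,D=\gamma s^2|D|^2$ and $v=2\beta$, we obtain

$$\sigma v=C\,s\,\frac{\gamma_{\rm SM}}{\gamma}\,\mathrm{Im}\,D,\qquad C=32\pi w(2J+1)\frac{\gamma_{\rm DM}}{\beta}. \tag{10}$$

At threshold $C=10/9$ for vector DM in the $J=2$ channel, and $C=9/2$ for scalar DM in the $J=0$ channel. Both are $s$-wave processes.

The average of Eq. (10) over one period of $\theta$ can be taken exactly. Set $\zeta=e^{2i\theta}$, so that $\tan\theta=i(1-\zeta)/(1+\zeta)$. For $|\zeta|<1$, Eq. (6) has $\mathrm{Im}\,S_J>0$, and therefore $\mathrm{Im}(1/D)\le-\gamma s^2$. Hence $D$ is analytic in the unit disc, with $\mathrm{Im}\,D\ge0$ and $|D|\le1/(\gamma s^2)$. Its mean on the circle is its value at $\zeta=0$:

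$$\frac1\pi\int_0^\pi D\,d\theta=D^\infty\equiv\frac{S_J^\infty}{1-i\gamma s^2S_J^\infty}. \tag{11}$$

A further, slowly varying width for decays to lighter KK states gives $\theta$ a positive imaginary part. This only shrinks the circle, so the mean inclusive rate does not depend on that width.

Thermal energies $E=\sqrt s-2m$ are small compared with $m$. We therefore evaluate all slowly varying factors at threshold, where $\gamma=\gamma_{\rm SM}$, and keep the full dependence on $\theta$. This gives

$$\sigma v=\sigma_0\,P(E),\qquad \sigma_0=C\,s\,\mathrm{Im}\,D^\infty,\qquad 0\le P\le P_{\max}=\frac{C}{\gamma s\sigma_0}, \tag{12}$$

where $P$ has period $\Delta$ and mean 1.

For vector DM in background I, define $y=\gamma s^{3/2}/2M^3=0.375\,(m/M)^3$. This equals $\pi\Gamma_n/2\Delta$, with $\Gamma_n$ the graviton width. Then

$$\boxed{\sigma_0=\frac{10}{9}\,\frac{m}{M^3+0.375\,m^3}}\,,\qquad P=\frac{y(1+y)\tan^2\theta}{1+y^2\tan^2\theta}. \tag{13}$$

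The same $\sigma_0$ holds in background II when $2m\gg\mu$.

For scalar DM in background II, the self-energy multiplies the term $5i\xi$ of Eq. (8) by $1+(m/M)^3/15\pi$. This is a correction below 1% for our benchmarks. Dropping it, we find

$$\boxed{\sigma_0=\frac{15\,\xi^2}{25-5\xi^2+9\xi^4}\,\frac{m}{M^3}}\,,\qquad \xi=\frac{2m}{\mu}. \tag{14}$$

The prefactor peaks at $3/5$ and exceeds half of that for $0.71<\xi<2.36$. The DM mass can thus vary by more than a factor of three.

Both rates are of order $M^{-3}$. Annihilation into two bulk quanta, and distortion of the initial state by gravity, first enter at order $M^{-6}$. They lack the SM multiplicity that enhances $y$, and we neglect them. A real part of the self-energy changes Eq. (13) only at second order in $y$.

**The thermal history.** For $T\gg\Delta$ the KK modes form a five-dimensional gas. It has five tensor polarizations and one scalar, so

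$$\rho_{KK}=6\int_0^\infty\frac{dm_n}{\Delta}\int\frac{d^3p}{(2\pi)^3}\frac{E_n}{e^{E_n/T}-1}=\frac{18\,\zeta(5)\,T^5}{\pi\Delta},\qquad \eta\equiv\frac{\rho_{KK}}{\rho_{\rm SM}}=0.169\,\frac T\Delta, \tag{15}$$

where we use $g_*=106.75$. The gas dominates for $T>6\Delta$. Its pressure is $\rho_{KK}/4$, so the entropy density and expansion rate are

$$\mathfrak s=\mathfrak s_{\rm SM}\big(1+\tfrac{15}{16}\eta\big),\qquad H=H_{\rm SM}\sqrt{1+\eta}.$$

With conserved entropy, the usual freeze-out solution for the yield [18] is

$$\frac1{Y_\infty}=\int_0^{T_f}\frac{d\mathfrak s/dT}{3H}\langle\sigma v\rangle\,dT=1.325\sqrt{g_*}\,\overline M_{Pl}\,\sigma_0\int_0^{T_f}W\langle P\rangle\,dT, \tag{16}$$

where the weight $W$ and its average $F$ are

$$W=\frac{1+5\eta/4}{\sqrt{1+\eta}},\qquad F=\frac1{T_f}\int_0^{T_f}W\,dT=\frac{(2+5\eta_f)\sqrt{1+\eta_f}-2}{6\eta_f}. \tag{17}$$

The condition $n_{eq}\sigma_0/H\simeq x_f$ gives $x_f=m/T_f\simeq25$–$26$ for all the benchmarks, and we adopt 26. Define $\epsilon$ by $\int_0^{T_f}W\langle P\rangle\,dT=T_fF(1+\epsilon)$. Using $\Omega h^2=2.74\times10^8\,Y_\infty\,m/\text{GeV}$, we obtain

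$$\Omega h^2=\frac{0.12}{(23.7\ \text{TeV})^2\,\sigma_0\,F\,(1+\epsilon)}. \tag{18}$$

**Absence of a resonance condition.** All dependence on the resonance positions is contained in $\epsilon$. We take the DM to be Maxwellian, with temperature $T$ down to kinetic decoupling at $T_{kd}$ and $T^2/T_{kd}$ afterwards. Appendix C then proves that, *for every position of the threshold within the tower*,

$$-R\;\le\;T_fF\,\epsilon\;\le\;R+2W_{kd}\sqrt{\frac{P_{\max}T_{kd}\Delta}{\pi}},\qquad R=2\Delta+0.085\sqrt{\Delta T_f}+W_{kd}T_{kd}, \tag{19}$$

where $W_{kd}=W(T_{kd})$. The mean of $\epsilon$ over threshold positions is zero.

The smoothing does not depend on a thermal shape. For any isotropic momentum distribution, Appendix C also gives

$$|\langle P\rangle-1|\le m\Delta\,\langle1/p\rangle^2. \tag{20}$$

Table 2 evaluates Eq. (19), with $T_{kd}$ estimated in Appendix D. For V3, moving the threshold through the tower changes the abundance by at most 8%. When $\Delta\gg T_f$, the same move changes the rate by orders of magnitude [3,6].

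| | V1 | V2 | V3 | S1 | S2 |
|---|---|---|---|---|---|
| $T_f/\Delta$ | 6.4 | 12.8 | 25.6 | 12.8 | 19.2 |
| $F$ | 1.34 | 1.60 | 2.03 | 1.60 | 1.83 |
| $P_{\max}$ | 89 | 27 | 8.4 | 254 | 129 |
| $T_{kd}$ (GeV) | 5 | 5 | 5 | 20 | 30 |
| Lower bound on $\epsilon$ | −0.28 | −0.12 | −0.05 | −0.15 | −0.10 |
| Upper bound on $\epsilon$ | 0.79 | 0.24 | 0.08 | 0.92 | 0.51 |

*Table 2: Freeze-out parameters and the bounds of Eq. (19).*

The larger upper bounds allow for late annihilation when a pole lies almost exactly at threshold. Averaged over threshold positions, the era after $T_{kd}$ supplies less than 4% of the integral.

Setting $\epsilon=0$ and $\Omega h^2=0.12$ gives the values of $M$ in Table 1. For vector DM the relation is

$$M^3=(25.0\ \text{TeV})^2\,m\,F-0.375\,m^3. \tag{21}$$

We have neglected relativistic corrections, the variation of $g_*$, and the factor $\gamma_{\rm SM}/\gamma$. The last is about 0.98 for vectors and 0.92 for scalars. Together with the choice of $x_f$, we estimate that these affect $\Omega h^2$ by 10–20%, and hence $M$ by several percent.

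**Consistency of the hot phase.** As in Ref. [3], we assume that the universe reheats above $T_f$ in the two-brane phase. This phase is metastable at such temperatures [19]. The action for nucleating a bulk black hole scales as $(M/T)^3$, and $M/T_f>35$ for all the benchmarks.

The gas also pushes on the radion. In background I, minimizing the sum of its free energy $-\rho_{KK}/4\propto1/\kappa$ and the potential $3m_r^2\Lambda_\pi^2(\delta\kappa/\kappa)^2$ gives

$$\frac{\delta\kappa}{\kappa}=-0.079\,\frac{T^5}{m_r^2M^3}. \tag{22}$$

At $T_f$ this is below 4%. We require $T^5\le m_r^2M^3$, which limits the reheating temperature to 0.6–0.9 TeV for V1–V3. Background II has no light radion. There the gas is a small perturbation if $T^5\ll M^3a^3B\sim\mu^2M^3$, a much weaker condition.

The tower empties without appreciable entropy production. In background I the lightest graviton has $\Gamma_1\sim10^{-9}$–$10^{-8}$ GeV, far above $H(T_f)\sim10^{-13}$–$10^{-12}$ GeV. The longest-lived state in background II is the lightest scalar. We estimate its width to be $10^{-17}$–$10^{-16}$ GeV, so it decays at a temperature of several GeV while still subdominant.

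**The other spins.** In background I, Eq. (10) gives the following mean rates, each to be divided by $1+y$:

$$\sigma v=\frac5{12}\,\beta^2\frac m{M^3}\quad(\text{Dirac}),\qquad \sigma v=\frac13\,\beta^4\frac m{M^3}\quad(\text{scalar}).$$

At freeze-out $\langle\beta^2\rangle=3/(2x_f)$ and $\langle\beta^4\rangle=15/(4x_f^2)$, and both fall afterwards. Relative to the vector, the effective rates are thus at most $c=0.011$ for a Dirac fermion (counting antiparticles) and $c=0.0017$ for a scalar.

The gas cannot make up this deficit. The conditions $m_r\le\kappa$ and $T_f^5\le m_r^2M^3$ imply $\eta_f\le7.14\,r^{-3/2}$, where $r=m/M$. Since $F\le1+\frac56\sqrt{\eta_f}$, the smooth relic condition gives

$$M^2\le(25.0\ \text{TeV})^2\,c\,\max_r\frac{r+2.23\,r^{1/4}}{1+0.375\,r^3}\simeq(39\ \text{TeV})^2\,c.$$

Vector DM ($c=1$) therefore needs $M\lesssim40$ TeV. Fermions and scalars would need $M\lesssim4$ and $1.6$ TeV, well below the LHC sensitivity. This is why scalar DM requires the backreaction of background II.

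### 3.2 Dark Matter Indirect Detection

In the Galaxy $E\sim10^{-6}m$, which is less than the KK widths. The tower is then resolved, and the present rate is $\sigma_0P(0)$. From Eq. (13), the fraction of DM masses for which $P(0)$ exceeds a value $p<P_{\max}$ is

$$f(p)=\frac2\pi\arctan\sqrt{\frac{y\,(1+y-py)}{p}}. \tag{23}$$

The median of $P(0)$ is approximately $y$. A typical present-day rate is therefore well below the thermal one, even though the annihilation is $s$-wave.

The diphoton branching fraction is $12/283$. For V2, $\sigma_0=1.3\times10^{-26}\ \text{cm}^3\text{s}^{-1}$, so the tree-level line cross section is $5.5\times10^{-28}P(0)\ \text{cm}^3\text{s}^{-1}$. The H.E.S.S. limit at 10 TeV is $2.4\times10^{-27}\ \text{cm}^3\text{s}^{-1}$ for an Einasto profile [20]. It requires $P(0)<4.4$, which removes only 6% of the masses near V2. The median signal is a hundred times below the limit.

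Scalar DM annihilates mainly to $WW$, $ZZ$ and $hh$. For narrow resonances the fraction of masses with $P(0)>1$ is approximately $2/(\pi\sqrt{P_{\max}})$, or 4–6% for S1 and S2. All other masses give a sub-thermal signal.

### 3.3 Dark Matter Spin-Independent Direct Detection

For static sources $T^{00}=T$, so the Fourier-transformed DM-nucleon potential is $-m\,m_N[\frac23S_2(0)+S_0(0)]$. For $m\gg m_N$ and any DM spin,

$$\sigma_N=\frac{m^2m_N^4}{\pi}\Big[\tfrac23S_2(0)+S_0(0)\Big]^2. \tag{24}$$

In background I the bracket is $\frac{1}{6\Lambda_\pi^2}\big(\frac1{2\kappa^2}+\frac1{m_r^2}\big)$. This gives $\sigma_N=(4\text{–}7)\times10^{-49}\ \text{cm}^2$ for V1–V3, more than a hundred times below the LZ limit at these masses [21]. A radion near 1 GeV would be within reach.

In background II the bracket is $2/(5\mu M^3)$, and $\sigma_N\lesssim10^{-54}\ \text{cm}^2$ is unobservably small.

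## 4 Discussion and Conclusions

Gravity-mediated freeze-out on the IR brane does not need a relation between the DM mass and any KK mass. When $\Delta\ll T_f$, a DM pair annihilates on average as if the extra dimension were infinite. The abundance then follows from Eqs. (13), (14) and (18), and Eq. (19) bounds the effect of the individual resonances.

Vector DM works in the original model of Ref. [3]. Our examples reach $m=20$ TeV and $\Lambda_\pi=1500$ TeV, compared with 5.5 TeV and tens of TeV in Ref. [6]. Scalar DM works once the stabilizing field bends the geometry near the brane. Fermionic DM remains velocity suppressed in both channels, and we have not found a solution of this kind for it.

The bounds on $\epsilon$ are exact within the threshold expansion and the standard Maxwellian freeze-out treatment. The neglected higher orders, the decoupling temperatures and the lifetime of the hot phase have only been estimated, and the collider comparison is indicative.

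The clearest prediction is a dense tower of narrow spin-2 resonances. In background I its strength is set by a scale $M\lesssim40$ TeV. Measuring $M$ and $\Delta$ would then constrain the DM mass through Eq. (21).

## Appendix: Widths, Propagators and Thermal Averages

### A Graviton and Scalar Widths

With $r=m^2/s$, the $J=2$ coefficients are those of Appendix A of Ref. [3]:

$$\gamma_S=\frac{\beta^5}{960\pi},\qquad \gamma_F=\frac{\beta^3(1+8r/3)}{160\pi},\qquad \gamma_V=\frac{\beta\,(13+56r+48r^2)}{960\pi}.$$

At threshold $\gamma_V=\beta/32\pi$. The SM has 4 real scalars, 45 Weyl fermions and 12 gauge bosons, so

$$\gamma_{\rm SM}=\frac{4+3\cdot45+12\cdot12}{960\pi}=\frac{283}{960\pi}.$$

As a check, Eq. (10) near a single pole reproduces the threshold $XX\to\gamma\gamma$ cross section of Ref. [3],

$$\sigma=\frac{s^3}{144\pi\beta\Lambda_\pi^4\,[(s-m_n^2)^2+m_n^2\Gamma_n^2]}.$$

For $J=0$, the matrix element of the trace between the vacuum and two real scalars is $s+2m^2$. Hence $\gamma_S=\beta(1+2r)^2/32\pi$, which is $9\beta/128\pi$ at threshold. The Higgs doublet gives $\gamma_{\rm SM}=1/8\pi$. Fermion masses and the trace anomaly add about 1% at these energies.

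### B Propagators in Background II

Near the brane $a=(\mu z)^{2/3}$ and $B=10/(9z^2)$. With $q=\sqrt s$, Eq. (3) becomes

$$\psi''+\frac2z\psi'+q^2\psi=0,\qquad u''+\frac{4}{3z}u'-\frac{20}{9z^2}u+q^2u=0.$$

The outgoing solutions are

$$\psi_+=\frac{e^{iqz}}{z},\qquad u_+=z^{-2/3}\Big(1+\frac i{qz}\Big)e^{iqz}.$$

At the brane their logarithmic derivatives are

$$-\frac{\psi_+'}{\psi_+}=\mu(1-i\xi),\qquad -\frac{u_+'}{u_+}=\mu\Big[\frac23-i\xi+\frac1{1-i\xi}\Big].$$

The first gives $S_2^\infty$. The second gives

$$\mathcal G^\infty=\frac{10\mu\,(1-i\xi)}{3\,(5-3\xi^2-5i\xi)}.$$

At $s=0$, $u=a'/a^2$ solves Eq. (3) for any warp factor, and $u'=-B/a$. The admixture of the second solution required by the UV boundary condition is suppressed by the square of the total warping. Hence $\mathcal G(0)=a'(z_b)=2\mu/3$, and

$$\mathcal G^\infty-\mathcal G(0)=\frac{2\mu\xi^2}{5-3\xi^2-5i\xi}.$$

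Inserting this in Eq. (5) yields Eq. (8).

For stability, multiply the scalar equation by $u_i$ and integrate:

$$m_i^2\int\frac{u_i^2}{aB}\,dz=\int\Big(\frac{u_i'^2}{aB}+\frac{2u_i^2}{a}\Big)dz.$$

It follows that $m_i^2\ge2\min B$. In the full geometry $B=2a^2/(5\rho^2)$, whose minimum lies at $\kappa\rho=3/5$ and equals $5.44/L^2$. Thus $m_i\ge3.29/L>\Delta$.

### C Bounds on the Thermal Average

We use only that $0\le P\le P_{\max}$ and that $P$ has period $\Delta$ and mean 1. Define $Q(E)=\int_0^E(P-1)\,dE'$. This function is periodic and $Q'\ge-1$, so

$$\max Q-\min Q\le\Delta. \tag{25}$$

*Isotropic distributions.* For momenta $\mathbf p$ and $\mathbf p'$ the pair energy is $E=|\mathbf p-\mathbf p'|^2/4m$. Averaging over the relative angle distributes $E$ uniformly on an interval of length $pp'/m$. By Eq. (25), the mean of $P$ on that interval differs from 1 by at most $m\Delta/pp'$. Averaging over $p$ and $p'$ gives Eq. (20).

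*Maxwellian distributions.* The pair energy has density

$$\omega_T(E)=\frac{2\sqrt E\,e^{-E/T}}{\sqrt\pi\,T^{3/2}},$$

with characteristic function $(1-ikT)^{-3/2}$. Since $P\ge0$ has mean 1, its Fourier coefficients have modulus at most 1. Therefore

$$|\langle P\rangle_T-1|\le2\,\zeta(3/2)\Big(\frac{\Delta}{2\pi T}\Big)^{3/2}<\frac13\Big(\frac\Delta T\Big)^{3/2}. \tag{26}$$

We now split $T_fF\epsilon=\int_0^{T_f}W(\langle P\rangle-1)\,dT$ into three terms.

The first is $I_1=\int_{T_{kd}}^{T_f}(\langle P\rangle_T-1)\,dT$. We have $\int_0^T\omega_{T'}(E)\,dT'=2\,\mathrm{erfc}\sqrt{E/T}$. Integrating by parts in $E$ gives

$$\int_0^T(\langle P\rangle_{T'}-1)\,dT'=2\int_0^\infty Q(E)\Big[-\frac{d}{dE}\,\mathrm{erfc}\sqrt{E/T}\Big]dE.$$

The bracket is a probability density, so the right side lies between $2\min Q$ and $2\max Q$ for every $T$. Equation (25) then gives $|I_1|\le2\Delta$.

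The second is $I_2=\int_{T_{kd}}^{T_f}(W-1)(\langle P\rangle_T-1)\,dT$. Since $0\le dW/d\eta\le3/4$, we have $0\le W-1\le3\eta/4$. Equations (15) and (26) then give $|I_2|\le0.085\sqrt{\Delta T_f}$.

The third is $I_3=\int_0^{T_{kd}}W(\langle P\rangle-1)\,dT$, with DM temperature $T^2/T_{kd}$. Positivity of $P$ gives $I_3\ge-W_{kd}T_{kd}$. For the upper bound, $I_3\le W_{kd}\int_0^\infty PV\,dE$, where

$$V(E)=\int_0^{T_{kd}}\omega_{T^2/T_{kd}}(E)\,dT=\sqrt{\frac{T_{kd}}{\pi E}}\;e^{-E/T_{kd}}.$$

This function is decreasing and has integral $T_{kd}$. All periods after the first therefore contribute at most $\sum_{j\ge1}\Delta\,V(j\Delta)\le T_{kd}$. The first period contributes most when $P=P_{\max}$ on $0<E<\Delta/P_{\max}$, which gives at most $2\sqrt{P_{\max}T_{kd}\Delta/\pi}$.

Adding the three bounds proves Eq. (19). Finally, averaging over a shift of the threshold by one period replaces $P$ by 1, so $\epsilon$ has zero mean.

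### D Elastic Scattering

Consider a slow DM particle scattering off a massless particle of energy $k$ and helicity $h=\frac12$ or $1$. For scattering angle $\vartheta$ and momentum transfer $q=2k\sin(\vartheta/2)$,

$$\mathcal M=4m^2k^2S_2(-q^2)\cos^{2h}(\vartheta/2),\qquad \frac{d\sigma}{d\Omega}=\frac{|\mathcal M|^2}{64\pi^2m^2}.$$

The DM temperature relaxes at the rate

$$\Gamma_{el}=\frac1{3mT}\sum\int\frac{d^3k}{(2\pi)^3}\,f(1\pm f)\int q^2\,d\sigma.$$

We sum over the 90 fermionic and 24 gauge boson states of the SM. In the two relevant limits,

$$\Gamma_{el}\simeq51\,\frac{mT^6}{M^6}\quad\Big(S_2=\frac1{2M^3q}\Big),\qquad \Gamma_{el}\simeq1.5\times10^4\,mT^8S_2^2\quad(S_2\ \text{constant}).$$

The first applies in background I for $q\gg\kappa$. The second applies in background II, with $S_2=1/(2\mu M^3)$.

Setting $\Gamma_{el}=H$ gives $T_{kd}\simeq3$–$5$ GeV for V1–V3. This rises to 4–6 GeV when the factor $I_2(q/\kappa)/I_1(q/\kappa)$ in the exact spacelike propagator is kept. For S1 and S2 we find about 20 and 30 GeV. In every case $T_{kd}\ll T_f$.
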